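\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thms}{Theorem}
\renewcommand{\thethms}{\Alph{thms}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\db}{\bar\partial_b}
\newcommand{\dbs}{\bar\partial_b^*}
\newcommand{\dl}{\bar\partial'}
\newcommand{\boxb}{\square_b}
\newcommand{\dO}{\partial\Omega}
\newcommand{\FS}{\mathscr S}
\newcommand{\So}{\mathring{\mathscr S}}
\newcommand{\St}{\widetilde{\mathscr S}}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\epsilon}
\newcommand{\sx}{\mathsf x}
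\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\st}{\mathsf t}
\newcommand{\sP}{\mathsf p}
\newcommand{\sL}{\mathsf L}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
\large Boundary Regularity for the $\db$-Neumann Problem:\\
$L^p$ Estimates and the Critical Degree
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the $\db$-Neumann problem on non-characteristic domains cut out by a CR function in a strictly pseudoconvex manifold of dimension $2n+1$. On $(0,q)$-forms with $1\le q\le n-2$ we prove the sharp isomorphism theorem for $1+\boxb$ in the $L^p$ Folland-Stein spaces, for every $1<p<\infty$. In the critical degree $q=n-1$ we show that $(1+\boxb)^{-1}$ is exactly regular in the $L^2$ spaces, and that on every such domain it is unbounded in all of the $L^p$ spaces with $p\neq2$. The obstruction is Fefferman's counter-example for the ball multiplier.
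\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns regularity up to the boundary for the Kohn Laplacian $\boxb$, with the $\db$-Neumann boundary conditions, on a domain $\Omega$ in a strictly pseudoconvex pseudohermitian manifold $M$ of dimension $2n+1\ge5$. We shall work on $(0,q)$-forms with $1\le q\le n-1$. These are all the degrees in which $\boxb$ is subelliptic in the interior. Our standing assumption is
\begin{itemize}
\item[(D)] $\Omega$ is precompact and smoothly bounded, $\dO$ has no characteristic points, and near $\dO$ there is a defining function $\rho=\varrho\circ w$, with $w$ a smooth CR function and $\varrho$ a smooth real function on $\mathbb C$.
\end{itemize}

Domains cut out by a CR function have been the usual setting for this problem since Kuranishi's work on embeddability \cite{Ku}. Shaw \cite{Sh2} proved $L^2$ existence theorems in embedded hypersurfaces, and Diaz \cite{Di} obtained exact Sobolev regularity for a related problem under curvature hypotheses. The first sharp estimates are due to Hladky \cite{H1}. He considered products of a domain in the hyperbolic plane with a compact normal CR manifold. For $1\le q\le n-2$ he identified the space that $1+\boxb$ maps isomorphically onto the $L^2$ Folland-Stein space of order $k$. He treated the Heisenberg ball, in weighted spaces, in \cite{H2}. In \cite{H3} he extended the sharp estimates to all domains satisfying (D), provided that $\boxb$ has closed range and the contact form is suitably normalised.

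These sharp estimates are confined to $L^2$ and to $q\le n-2$. There are $L^p$ estimates for integral solution operators of $\db$ on embedded hypersurfaces \cite{Sh1,CL}, but those operators do not solve the Neumann problem. The degree $q=n-1$, which we call \emph{critical}, is known to be exceptional. In dimension five it is the only degree in our range, and there Nagel and Rosay \cite{NR} showed that $\db$ has no local homotopy formula. We know of no earlier boundary regularity theorem for the Neumann problem in the critical degree, or for $p\ne2$.

We shall settle both questions. Write $\FS^{k,p}$ for the space of forms with $k$ horizontal derivatives in $L^p(\Omega)$, and $\|\cdot\|_{k,p}$ for its norm.

\begin{thms}\label{A}
Let $\Omega$ satisfy \textup{(D)}, and let $1\le q\le n-1$, $k\ge0$ and $1<p<\infty$. On $(0,q)$-forms, $(1+\boxb)^{-1}$ preserves $C^\infty(\overline\Omega)$. The estimate
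\begin{equation}\label{exact}
\|(1+\boxb)^{-1}f\|_{k,p}\le C\|f\|_{k,p},\qquad f\in C^\infty(\overline\Omega),
\end{equation}
holds if and only if $q\le n-2$ or $p=2$. More precisely:
\begin{enumerate}
\item[(a)] If $q\le n-2$, then $1+\boxb\colon\St^{k,p}\to\FS^{k,p}$ is an isomorphism.
\item[(b)] If $q=n-1$, then $(1+\boxb)^{-1}$ is bounded on $\FS^{k,2}$.
\item[(c)] If $q=n-1$ and $p\ne2$, then \eqref{exact} fails.
\end{enumerate}
\end{thms}

The space $\St^{k,p}$ is defined in Section \ref{S:below}. Its elements lie in $\FS^{k,p}$ and satisfy the boundary conditions. They have two further derivatives in the interior and along the level sets of $w$. For $p=2$ and the product domains of \cite{H1}, part (a) is the main theorem of that paper. The contact form and the volume density are arbitrary, and $M$ need not be embeddable.

Part (a) rests on an idea from \cite{H1}: the transverse component of the solution, and the transverse derivative of its tangential component, both solve Dirichlet problems. The tangential component is then recovered by inverting the Kohn Laplacians of the level sets of $w$.

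In the critical degree this scheme breaks down. The Laplacians of the level sets act in top degree, where they are not subelliptic, and the second Dirichlet problem is not coercive. In fact the solution gains no derivative along the level sets (Remark \ref{nogain}). We prove (b) by energy estimates, using operators built to commute with $\db$ at the boundary, in the spirit of the vector field method of Boas and Straube \cite{BS}.

For (c) we rescale at a boundary point, with a scaling that differs from the Heisenberg dilations by a logarithm. In the limit $(1+\boxb)^{-1}$ acts as the Fourier multiplier of a region bounded by a parabola, and Fefferman's counter-example \cite{Fe} applies. Kenig and Tomas \cite{KT} found a similar obstruction for resolvents of certain constant coefficient operators.

The proof of (a) also applies to $\boxb$ itself and to the tangential Cauchy-Riemann equation. For $p=2$ and a normalised contact form the next result is in \cite{H3}, where its hypothesis is shown to hold whenever $M$ is a hypersurface in $\mathbb C^{n+1}$.

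\begin{thms}\label{B}
Let $\Omega$ satisfy \textup{(D)}, and let $1\le q\le n-2$, $k\ge0$ and $1<p<\infty$. Suppose that the level sets of $w$ in $\dO$ have no Kohn-Rossi cohomology in degree $(0,q)$. Then $\K=\Ker\boxb$ is a finite dimensional space of smooth forms, and
\[\boxb\colon\St^{k,p}\cap\K^\perp\longrightarrow\FS^{k,p}\cap\K^\perp\]
is an isomorphism. If $f\in\FS^{k,p}\cap\K^\perp$ and $\db f=0$, then the canonical solution of $\db\varphi=f$ satisfies $\|\varphi\|_{k,p}\le C\|f\|_{k,p}$.
\end{thms}

We do not treat characteristic points, or the degrees $0$ and $n$.

\section{Folland-Stein Spaces and the Kohn Laplacian}

Let $\theta$ be the contact form of $M$ and $H=\Ker\theta$, so that $\mathbb CH=T^{1,0}\oplus T^{0,1}$. Sections of $\mathbb CH$ are called horizontal. A hypersurface is non-characteristic if it is nowhere tangent to $H$. Vector fields act on sections of Hermitian bundles through fixed unitary connections, and we write $Zu$ for $\nabla_Zu$.

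\begin{defn}
Let $\Sigma$ be a compact contact manifold whose boundary is empty or non-characteristic. The class $\D_j$ consists of the differential operators that are polynomials of degree at most $j$ in horizontal vector fields, with smooth bundle maps as coefficients. We set
\[\FS^{k,p}=\{u:\D_ku\subset L^p\}.\]
The closure in $\FS^{1,p}$ of the smooth sections supported in the interior is $\So^{1,p}$. We put $\So^{k,p}=\FS^{k,p}\cap\So^{1,p}$, and let $\FS^{-1,p}$ be the dual of $\So^{1,p'}$.
\end{defn}

Thus $\FS^{-1,p}$ consists of the finite sums of elements of $\D_1L^p$. We drop the index $p$ when $p=2$, and unlabelled norms are $L^2$ norms. A class of operators appearing in a formula stands for one of its members, and a product of classes for a finite sum of products. An expression such as $\|\D_ju\|$ is summed over a fixed finite set of generators.

Let $\nu=\dim\Sigma+1$ be the homogeneous dimension. For sections supported in the interior we have the subelliptic and Sobolev inequalities \cite{FS}
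\begin{equation}\label{sob}
\|u\|_{H^{1/2}}\lesssim\|u\|_1,\qquad \|u\|_{L^r}\lesssim\|u\|_{1,p}\quad\Big(1<p,r<\infty,\ \ \frac1p-\frac1r\le\frac1\nu\Big).
\end{equation}
The other facts that we need about these spaces are collected in the appendix.

We give $(0,q)$-forms the Levi metric and fix any smooth positive density $dm$ on $M$. This covers the weights allowed in \cite{H1}. Let $\vartheta$ be the formal adjoint of $\db$, and let $\square=\db\vartheta+\vartheta\db$ act on distributions. On $L^2(\Omega)$ we take the maximal closed extension of $\db$ and its Hilbert space adjoint $\dbs$. Then $\boxb=\db\dbs+\dbs\db$ is self-adjoint, and $1+\boxb$ is the operator of the closed form
\[Q(u,v)=(\db u,\db v)+(\vartheta u,\vartheta v)+(u,v),\qquad\Dom Q=\Dom\db\cap\Dom\dbs.\]
We write $Q(u)=Q(u,u)$ and $G=(1+\boxb)^{-1}$. The forms in $\Dom Q$ that are smooth on $\overline\Omega$ are dense in $\Dom Q$, by the Friedrichs lemma \cite[\S1.2]{Ho}. Kohn's interior estimate (see \cite{FS}) states that
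\begin{equation}\label{kohn}
\|u\|_1^2\lesssim Q(u)\qquad\text{for $u\in\So^1$ and $1\le q\le n-1$.}
\end{equation}
The choice of density changes $\vartheta$ only by a term of order zero, so it does not affect \eqref{kohn}.

\section{The Foliation Near the Boundary}

The form $\db\rho=\varrho_{\bar w}\,\db\bar w$ does not vanish on $\dO$. Hence $dw\colon H\to\mathbb C$ is onto near $\dO$, and $w$ maps each component of $\dO$ onto a smooth Jordan curve. The adjacent part of $\Omega$ goes to one side of this curve. A Riemann map of that side is a diffeomorphism up to the boundary, and we compose $w$ with minus its logarithm. We may therefore assume that, on a closed collar $U\subset\overline\Omega$ of $\dO$,
\[w=x+iy\colon U\longrightarrow[0,\delta]\times\mathbb R/2\pi\mathbb Z\]
is CR and submersive on $H$, with $\dO=\{x=0\}$. We fix a cut-off function $\chi=\chi(x)$ that equals $1$ near $x=0$ and is supported in $x<\delta$.

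The level sets $N_w$ of $w$ are called \emph{leaves}. They are compact strictly pseudoconvex manifolds of dimension $2n-1$, with contact bundle $H'=H\cap TN_w$. We denote by $T$ the characteristic field of $\theta|_{N_w}$. In general it is not that of $M$. We write $dm=dm_w\,dx\,dy$.

Let $Y$ be the $(1,0)$ field that is Levi-orthogonal to $H'$ and has $Yw=1$. Write $2Y=X-iV$. Then $X$ and $V$ are real horizontal lifts of $\partial_x$ and $\partial_y$.

\begin{defn}
The class $\T_j\subset\D_j$ consists of the polynomials of degree at most $j$ in sections of $H'$, with smooth bundle maps as coefficients.
\end{defn}

If $Z$ is a section of $H'$, then $[Y,Z]$ annihilates $w$ and $\bar w$. It is also horizontal, because $d\theta(Y,Z)=0$. Every field tangent to the leaves lies in $\T_2$, since $n\ge2$. Consequently
\begin{equation}\label{comm}
[X,\T_j]\subset\T_j,\quad[V,\T_j]\subset\T_j,\quad[T,\T_j]\subset\T_j,\quad[X,V]\in\T_2.
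\end{equation}
In particular, the flows of $X$ and $V$ identify nearby leaves as contact manifolds.

Let $E^q$ be the bundle of $(0,q)$-forms annihilated by contraction with $\bar Y$. We identify it with the bundle of $(0,q)$-forms on the leaves. Put $\eta=\db\bar w$ and $\kappa=|\eta|^2$. Each $(0,q)$-form on $U$ splits as
\[u=a+\eta\wedge b,\qquad a=u^\top\in E^q,\quad b=u^\bot\in E^{q-1},\qquad|u|^2=|a|^2+\kappa|b|^2.\]
On $U$, vector fields will act on $a$ and $b$ separately.

Let $\dl$ be the Cauchy-Riemann operator of the leaves, $\vartheta'$ its adjoint for $dm_w$, and $\square'=\dl\vartheta'+\vartheta'\dl$. Set $Da=(\db a)^\bot$. Then $D=\bar Y+\T_0$, and its formal adjoint is $D^*=-Y+\T_0$. Since $\db\eta=0$,
\begin{equation}\label{split}
\begin{split}
\db u&=\dl a+\eta\wedge(Da-\dl b),\\
\vartheta u&=\vartheta'a+D^*(\kappa b)-\eta\wedge\kappa^{-1}\vartheta'(\kappa b).
\end{split}
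\end{equation}
A smooth form lies in $\Dom Q$ when $b=0$ on $\dO$. It lies in $\Dom\boxb$ when $Da=0$ there as well.

\begin{lemma}\label{decomp}
With $P^\bot=\square'+DD^*\kappa$,
\begin{align*}
(\square u)^\top&=\square'a+D^*\kappa Da+\D_1b,\\
(\square u)^\bot&=P^\bot b+\T_1b+\T_1a+\T_0Da.
\end{align*}
\end{lemma}

\begin{proof}
Compose the formulas \eqref{split}, noting that $\kappa^{-1}\vartheta'\kappa=\vartheta'+\T_0$. The off-diagonal terms are $[\dl,D^*\kappa]b$ and $(D\vartheta'-\kappa^{-1}\vartheta'\kappa D)a$. By \eqref{comm} they have the stated form.
\end{proof}

Let $\C$ be the space of smooth forms on $U$ with $b=0$ on $\{x=0\}$ and $u=0$ on $\{x=\delta\}$. If $u\in\Dom Q$, then $\chi u$ lies in the $Q$-closure of $\C$.

\begin{lemma}[Basic Estimate]\label{basic}
If $1\le q\le n-1$ and $u\in\C$, then
\[\|b\|_1^2+\|xu\|_1^2+\|Da\|^2\lesssim Q(u),\qquad\|\T_1a\|^2\lesssim Q(u)+|(Ta,a)|.\]
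The term $|(Ta,a)|$ can be omitted if $q\le n-2$.
\end{lemma}

\begin{proof}
Since $b$ vanishes on $\partial U$, Lemma \ref{decomp} and integration by parts give
\[Q(a,\eta\wedge b)=(\square a,\eta\wedge b)=(\D_1a,b)=O(\|a\|\,\|b\|_1).\]
Hence $Q(a)+Q(\eta\wedge b)\le Q(u)+C\|u\|\,\|b\|_1$. Applying \eqref{kohn} to $\eta\wedge b$ yields $\|b\|_1^2+Q(a)\lesssim Q(u)$. This controls $Da$, $\dl a$ and $\vartheta'a$. Applying \eqref{kohn} to $xu$ gives $\|xu\|_1^2\lesssim Q(xu)\lesssim Q(u)$.

If $q\le n-2$, the bound on $\T_1a$ is \eqref{kohn} on the leaves. Let $q=n-1$, and let $L_j$ be an orthonormal frame of $(1,0)$ fields on the leaves. Up to errors $O(\|a\|\,\|\T_1a\|)$ we have $\|\vartheta'a\|^2=\sum\|L_ja\|^2$. Up to the same errors, integration by parts shows that $\sum\|\bar L_ja\|^2-\sum\|L_ja\|^2$ is a constant multiple of $(Ta,a)$.
\end{proof}

\section{Transverse Regularity}

The transverse terms will be controlled by $L^p$ estimates for Dirichlet problems. Results of this kind go back to Jerison \cite{Je}, and Street \cite{St} has developed a general theory of such boundary problems. We include a proof of the version we need. In this section $\Sigma$ is $\overline\Omega$, $U$ or a leaf.

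\begin{defn}
An operator $P\in\D_2$ on $\Sigma$ is \emph{strictly coercive} if it is formally self-adjoint and $\|u\|_1^2\lesssim(Pu,u)$ for smooth $u$ supported in the interior. It is \emph{coercive} if it differs from a strictly coercive operator by an element of $\D_1$.
\end{defn}

\begin{thm}\label{dirichlet}
If $P$ is strictly coercive, then $P\colon\So^{k+1,p}\to\FS^{k-1,p}$ is an isomorphism for all $k\ge0$ and $1<p<\infty$.
\end{thm}

\begin{proof}
The Lax-Milgram lemma gives an inverse $\Gamma\colon\FS^{-1}\to\So^1$. The form $(Pu,u)$ is subelliptic by \eqref{sob}, and the boundary is non-characteristic for $P$. So $\Gamma$ preserves $C^\infty(\Sigma)$, by the theorem of Kohn and Nirenberg \cite{KN}. Pairing with $\Gamma g$ for smooth $g$ shows that $P$ is injective on each $\So^{1,p}$. Smooth data are dense, so it remains to prove
\begin{equation}\label{apriori}
\|u\|_{k+1,p}\lesssim\|Pu\|_{k-1,p}
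\end{equation}
for smooth $u$ vanishing on $\partial\Sigma$. We use the charts of Lemma \ref{charts}, and write the argument for a boundary chart.

\emph{Step 1. Fix $p$. Suppose that \eqref{apriori} holds for $k=0$, and that $\|\partial_tu\|_{0,p}\lesssim\|Pu\|_{0,p}$ when $u$ is supported in a chart. Then \eqref{apriori} holds for all $k$.}

We use induction on $k\ge1$, and may assume that $u$ is supported in a chart. First,
\[\|\partial_tu\|_{k-1,p}\lesssim\|Pu\|_{k-1,p}.\]
For $k=1$ this is assumed. For $k\ge2$ it follows from the case $k-2$ applied to $\partial_tu$, since $[P,\partial_t]\in\D_2$. For $j\ne n$ the field $X_j$ is tangent to the boundary, and $[P,X_j]\in\D_1\partial_t+\D_2$. So the case $k-1$ bounds $\|X_ju\|_{k,p}$. This controls the $\FS^{k-1,p}$ norms of all second horizontal derivatives except $X_n^2u$. The equation controls that one, because its coefficient is invertible.

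\emph{Step 2. The case $p=2$.}

Let $u$ be supported in a chart. Put $A=\psi(1-\partial_t^2)^{1/4}$, where the cut-off $\psi$ equals $1$ near $\supp u$, and let $v=Au$. Then $v$ vanishes on the boundary. The operators $A$, $A^*$ and their commutators with the $X_j$ have order $\frac12$ in $t$, so by \eqref{sob} they map $\So^1$ to $L^2$. Commutators of $A$ with smooth functions have order $-\frac12$ in $t$. Therefore
\[\|v\|_1^2\lesssim(Pv,v)\lesssim|(Pu,A^*v)|+\|u\|_1\|v\|_1\lesssim\|Pu\|\,\|v\|_1.\]
By \eqref{sob} again, $\|\partial_tu\|\lesssim\|v\|_1+\|u\|\lesssim\|Pu\|$. Now apply Step 1.

\emph{Step 3. General $p$.}

Let $d$ be the distance defined by horizontal paths in $\Sigma$. Small balls $B(z,r)$ have volume comparable to $r^\nu$. Suppose that $u$ is smooth, vanishes on $\partial\Sigma$, and satisfies $Pu=0$ on $B(z,r)$. Then
\begin{equation}\label{local}
|X^Iu(z)|\lesssim r^{-|I|-\nu/2}\|u\|_{L^2(B(z,r))}.
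\end{equation}
To see this, translate and dilate the ball to unit size. The domain remains a half-space $\{x_n\ge-c\}$, and $r^2P$ has uniform coercivity and coefficient bounds. So Steps 1 and 2 apply with uniform constants. Nested cut-offs and the Sobolev lemma then give \eqref{local}.

Let $B$ and $B'$ be the balls of radius $r=d(z,z')/4$ about two distinct points $z$ and $z'$. By \eqref{sob}, $\Gamma$ maps $L^{2\nu/(\nu+2)}$ to $L^{2\nu/(\nu-2)}$. Its norm from $L^2(B)$ to $L^2(B')$ is therefore $O(r^2)$. Apply \eqref{local} near $z'$, take adjoints, and apply \eqref{local} near $z$. This shows that the kernel of $\Gamma$ satisfies
\[|X_z^IX_{z'}^J\Gamma(z,z')|\lesssim d(z,z')^{2-\nu-|I|-|J|}.\]
The operators $\D_1\Gamma\D_1$ and $\D_2\Gamma$ are bounded on $L^2$. They are thus Calder\'on-Zygmund operators on the space of homogeneous type $(\Sigma,d)$, and so are bounded on $L^p$ \cite{CW}. This supplies the hypotheses of Step 1.
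\end{proof}

By the dual form of \eqref{sob} and Theorem \ref{dirichlet},
\begin{equation}\label{embed}
L^r\subset\FS^{-1,p}\quad\text{and}\quad\So^{2,r}\subset\So^{1,p}\qquad\text{when }\frac1r-\frac1p\le\frac1\nu .
\end{equation}

\begin{cor}\label{garding}
Let $P$ be coercive. If $u\in\So^{1,r}$ for some $r>1$ and $Pu\in\FS^{k-1,p}$, then $u\in\So^{k+1,p}$ and
\[\|u\|_{k+1,p}\lesssim\|Pu\|_{k-1,p}+\|u\|_{k,p}.\]
\end{cor}

\begin{proof}
Move the $\D_1$ term to the right hand side and apply Theorem \ref{dirichlet} repeatedly. First raise the exponent by \eqref{embed}, then the order.
\end{proof}

\begin{lemma}\label{list}
The following operators are coercive:
\begin{enumerate}
\item[(a)] $\square$ in degrees $1\le q\le n-1$, and $\square'$ on a leaf in degrees $1\le q\le n-2$;
\item[(b)] $P^\bot$ on $E^j$ over $U$, for $0\le j\le n-2$;
\item[(c)] $\bar Y^*\bar Y+\sum Z_i^*Z_i$ over $U$, where the real fields $Z_i$ span $H'$.
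\end{enumerate}
\end{lemma}

\begin{proof}
Each operator is self-adjoint modulo $\D_1$, so only a G{\aa}rding inequality is needed. For (a) this is \eqref{kohn}. For (b), apply \eqref{kohn} to $\kappa^{-1/2}\eta\wedge b$ and use Lemma \ref{decomp}. For (c), integrate by parts. Since $[Y,\bar Y]\in\T_2$, we get $\|Yg\|\lesssim\|\bar Yg\|+\|\T_1g\|$ for $g$ supported in the interior.
\end{proof}

\section{Regularity and Estimates Below the Critical Degree}\label{S:below}

Throughout this section $1\le q\le n-2$.

\begin{defn}
A $(0,q)$-form $u$ belongs to $\St^{k,p}$ if $(1-\chi)u\in\FS^{k+2,p}$ and the components of $\chi u=a+\eta\wedge b$ satisfy
\[\T_2a\subset\FS^{k,p},\qquad Da\in\So^{k+1,p},\qquad b\in\So^{k+2,p}.\]
The norm is the sum of the four corresponding norms.
\end{defn}

By Lemma \ref{decomp}, $\square\colon\St^{k,p}\to\FS^{k,p}$ is bounded. The definition in \cite{H1} also asks for weighted derivatives in all horizontal directions. These conditions are automatic.

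\begin{lemma}\label{weights}
If $u\in\St^{k,p}$, then $x\T_1a\subset\FS^{k+1,p}$ and $x^2a\in\FS^{k+2,p}$, with the corresponding estimates. In particular, $u$ is locally in $\FS^{k+2,p}$ in $\Omega$, and the space does not depend on $\chi$.
\end{lemma}

\begin{proof}
Suppose that $g\in xL^p$ is supported in $x<\delta$, and that $\bar Yg$ and $\T_1g$ lie in $\FS^{j,p}$. We claim that $g\in\FS^{j+1,p}$. Multiply $g$ by $1-\chi(x/\e)$ and mollify. Since $g/x\in L^p$, this approximates $g$ in the norm $\|\bar Yg\|_{0,p}+\|\T_1g\|_{0,p}$ by smooth sections supported in the interior. On such sections this norm dominates $\|g\|_{1,p}$, by Corollary \ref{garding} and Lemma \ref{list}(c). Thus $g\in\So^{1,p}$, and the same corollary proves the claim.

Apply the claim first to $g\in x\T_1a$ with $j=k$, and then to $g=x^2a$ with $j=k+1$.
\end{proof}

To prove Theorems \ref{A}(a) and \ref{B} together, we fix $\sigma\ge0$ such that $\sigma+\square'$ is injective on every leaf in $U$. We can always take $\sigma=1$.

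\begin{lemma}\label{leaf}
If $a\in L^r(U)$ for some $r>1$ and $g=(\sigma+\square')a\in\FS^{k,p}$, then $\|\T_2a\|_{k,p}\lesssim\|g\|_{k,p}$.
\end{lemma}

\begin{proof}
On each leaf $\sigma+\square'$ is coercive, non-negative and injective, hence strictly coercive. By Theorem \ref{dirichlet} it is an isomorphism $\FS^{j+2,p}(N_w)\to\FS^{j,p}(N_w)$. When nearby leaves are identified as contact manifolds, these isomorphisms depend smoothly on $w$. Their inverses are therefore uniformly bounded and preserve $C^\infty(U)$. By duality $a$ is determined by $g$, so by density we may assume that both are smooth.

Let $W$ be a word of length $i$ in $X$ and $V$, and let $i+j\le k$. By \eqref{comm}, $[\square',W]$ is a sum of terms $\T_2W'$ with $W'$ a shorter word. Integrating the estimate on the leaves gives
\[\|\T_{j+2}Wa\|_{0,p}\lesssim\|\T_jWg\|_{0,p}+\sum_{W'}\|\T_{j+2}W'a\|_{0,p}.\]
By induction on $i$, the left side is $O(\|g\|_{k,p})$. By \eqref{comm} these terms control $\|\T_2a\|_{k,p}$.
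\end{proof}

\begin{prop}\label{boot}
If $u\in\St^{0,r}$ for some $r>1$ and $f=(\sigma+\square)u\in\FS^{k,p}$, then $u\in\St^{k,p}$. Moreover $\sigma+\square\colon\St^{k,p}\to\FS^{k,p}$ has closed range and finite dimensional kernel.
\end{prop}

\begin{proof}
By iteration it is enough to consider two cases. In the first, $k=0$ and $1/r-1/p\le1/\nu$. In the second, $k\ge1$ and $u\in\St^{k-1,p}$. In both cases \eqref{embed} and Lemma \ref{weights} give
\[\T_2a\subset\FS^{k-1,p},\qquad b\in\FS^{k+1,p},\qquad\psi u\in\FS^{k+1,p},\]
where $\psi\in C_0^\infty(\Omega)$ equals $1$ near $\supp(1-\chi)$. Hence $g=(\sigma+\square)(\chi u)$ lies in $\FS^{k,p}$, and Corollary \ref{garding} shows that $(1-\chi)u\in\FS^{k+2,p}$.

Put $c=Da$. Lemma \ref{decomp} gives the last two of the following equations. The first comes from applying $D$ to the tangential equation and using $[D,\square']\in\T_2$.
\begin{align}
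(\sigma+P^\bot)c&=Dg^\top+\T_2a+\D_2b,\label{eqc}\\
(\sigma+\square')a&=g^\top+\D_1c+\D_1b,\label{eqa}\\
(\sigma+P^\bot)b&=g^\bot+\T_1b+\T_1a+\T_0c.\label{eqb}
\end{align}
Since $q\le n-2$, the operator $P^\bot$ is coercive on both $E^q$ and $E^{q-1}$. Corollary \ref{garding} applied to \eqref{eqc} gives $c\in\So^{k+1,p}$. Lemma \ref{leaf} applied to \eqref{eqa} then gives $\T_2a\subset\FS^{k,p}$. Finally \eqref{eqb} gives $b\in\So^{k+2,p}$. The accompanying estimate is
\[\|u\|_{\St^{k,p}}\lesssim\|f\|_{k,p}+\|\T_2a\|_{k-1,p}+\|c\|_{k,p}+\|b\|_{k+1,p}+\|\psi u\|_{k+1,p}.\]
By Lemma \ref{charts}, the last four terms are compact seminorms on $\St^{k,p}$. This implies closed range and finite dimensional kernel.
\end{proof}

\begin{lemma}\label{domain}
$\Dom\boxb\subset\St^{0,2}$.
\end{lemma}

\begin{proof}
Let $u\in\Dom\boxb$. By \eqref{kohn} and Corollary \ref{garding}, $u$ is locally in $\FS^2$ in $\Omega$. So $(1-\chi)u$ and $\chi u$ both lie in $\Dom\boxb$. The Basic Estimate gives $b\in\So^1$ and $Da,\T_1a\in L^2$. Hence $b\in\So^2$ by \eqref{eqb}. Smooth sections vanishing on the boundary are dense in $\So^2$ by Theorem \ref{dirichlet}, so $\dl b\in\So^1$.

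The form $\db(\chi u)$ lies in $\Dom Q$ in degree $q+1\le n-1$. By the Basic Estimate its transverse component $Da-\dl b$ lies in $\So^1$. Thus $Da\in\So^1$. Now \eqref{eqa} and Lemma \ref{leaf} give $\T_2a\subset L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(a)]
Take $\sigma=1$. By Proposition \ref{boot}, an element of the kernel is smooth. It therefore lies in $\Dom\boxb$, and so vanishes. If $f$ is smooth, then Lemma \ref{domain} and Proposition \ref{boot} show that $Gf$ lies in every $\St^{k,p}$. In particular $Gf$ is smooth. The range is thus dense as well as closed.
\end{proof}

It follows that $\Dom\boxb=\St^{0,2}$, and that smooth forms are dense in each $\St^{k,p}$.

\begin{proof}[Proof of Theorem \ref{B}]
By Hodge theory $\square'$ is invertible on the leaves in $\dO$, and hence on all nearby leaves. After shrinking $\delta$ we may take $\sigma=0$. By Proposition \ref{boot}, the kernel in each $\St^{k,p}$ is the same finite dimensional space $\K$ of smooth forms, and the $L^2$ range is $\K^\perp$. The image of $\St^{k,p}$ is closed. It is orthogonal to $\K$ by density, and it contains every smooth form orthogonal to $\K$. This proves the isomorphism.

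Let $\mathcal N$ be the inverse, extended by zero on $\K$. The operator $\Pi=\vartheta\db\mathcal N$ is bounded on $L^p$ by \eqref{split}, and it is an orthogonal projection on $L^2$. If $\db f=0$ and $g$ is smooth, then
\[(\Pi f,g)=(f,\vartheta\db\mathcal Ng)=(\db f,\db\mathcal Ng)=0.\]
Here we approximated $f$ by smooth forms in the $L^p$ graph norm of $\db$. So $\varphi=\vartheta\mathcal Nf$ solves $\db\varphi=f$, and the estimate follows from \eqref{split}.
\end{proof}

\section{Exact Regularity in the Critical Degree}

In this section $q=n-1$ and $p=2$. We fix $f\in C^\infty(\overline\Omega)$ and $k\ge1$, and write $F=\|f\|_k$ and $P=1+\square$. By density it suffices to show that $Gf$ is smooth and that $\|Gf\|_k\lesssim F$.

We begin by moving the data to the boundary. Let $u_0$ be the smooth solution of $Pu_0=f$ that vanishes on $\dO$. By Theorem \ref{dirichlet}, $\|u_0\|_{k+2}\lesssim F$. The form $u_1=Gf-u_0$ satisfies $Pu_1=0$. By Corollary \ref{garding} it is smooth in $\Omega$, and each of its derivatives is $O(\|f\|)$ on compact subsets. It remains to study $u=\chi u_1$, which lies in the $Q$-closure of $\C$.

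For $\phi\in\C$ and smooth $g$, Green's formula reads
\[\frac12\int_{\dO}\langle g,\phi^\top\rangle\,dm_w\,dy=(D^*g,\phi^\top)-(g,D\phi^\top).\]
By the Basic Estimate it follows that
\begin{equation}\label{green}
\Big|\int_{\dO}\langle g,\phi^\top\rangle\Big|\lesssim\big(\|Yg\|+\|g\|\big)\,Q(\phi)^{1/2}.
\end{equation}
Integrating by parts in $Q(u_0,\phi)$ and $Q((1-\chi)u_1,\phi)$, we find
\begin{equation}\label{weak}
Q(u,\phi)=\ell(\phi):=\int_{\dO}\langle g,\phi^\top\rangle+(h,\phi),\qquad\phi\in\C,
\end{equation}
where now $g=\frac12\kappa Du_0^\top$ and $h=Pu=[P,\chi]u_1$. Both are smooth, $\|g\|_{k+1}\lesssim F$, and every derivative of $h$ is $O(F)$.

We shall use elliptic regularisation \cite{KN}. For $v=a+\eta\wedge b$ put
\[\E v=\big(Da-\dl b,\ \ \kappa^{-1}(\vartheta'a+D^*\kappa b),\ \ \kappa^{-1}\vartheta'\kappa b,\ \ a,\ \ b\big).\]
We weight the five components by $\kappa,\kappa^2,\kappa,1,\kappa$. Since $\dl a=0$ in this degree, $Q(v)=\|\E v\|^2$. With real fields $Z_i$ spanning $H'$, let
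\[\E_\e v=(\E v,\ \e Xv,\ \e Vv,\ \e Tv,\ \e Z_1v,\ \e Z_2v,\dots).\]
Every component is a section of one of the bundles $E^j$. The fields $X$ and $V$ occur only with constant scalar coefficients.

For $0<\e\le1$ the form $\|\E_\e v\|^2$ is coercive in the ordinary elliptic sense. So there is a unique $u^\e\in\C$ with $(\E_\e u^\e,\E_\e\phi)=\ell(\phi)$ for all $\phi\in\C$. In the next two lemmas $v=a+\eta\wedge b$ denotes $u^\e$, and the constants do not depend on $\e$. If $B$ acts on each $E^j$ and preserves $\C$, then taking $\phi=Bv$ gives
\begin{equation}\label{energy}
(\E_\e v,B\E_\e v)=\ell(Bv)-(\E_\e v,[\E_\e,B]v).
\end{equation}
We shall make three choices of $B$.

Let $\Psi^s$ be the class of smooth families of classical pseudodifferential operators of order $s$ on the leaves. It is preserved by commutation with $X$ and $V$. Let $\Lambda\in\Psi^1$ be the square root of one plus the connection Laplacian of $E^j$ on $N_w$, formed with the Webster metric and $dm_w$. Its principal symbol is the scalar $|\xi|$, where $|\xi|^2=\xi(T)^2+|\xi|_{H'}^2$.

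If $Z$ is a section of $H'$, then so is $[Z,T]$. The Poisson bracket of $\xi(Z)$ and $|\xi|^2$ therefore lies in the ideal generated by the $\xi(Z_i)$. This gives the first of the following two facts. The second follows from \eqref{sob} on the leaves.
\begin{equation}\label{psido}
[\T_1,\Lambda^s]\subset\Psi^{s-1}\T_1,\qquad\|\Lambda^{j/2}\phi\|\lesssim\|\T_j\phi\|.
\end{equation}

\begin{lemma}\label{lambda}
If $\e$ is small enough, depending on $k$, then $\|\Lambda^{k/2}\E_\e v\|\lesssim F$.
\end{lemma}

\begin{proof}
Put $m_s=\|\Lambda^s\E_\e v\|$. We show by induction that $m_s\lesssim F$ for $s=0,\frac12,\dots,\frac k2$. The case $s=0$ follows from \eqref{green}.

Since $[\E,\Lambda^r]\in\Psi^r$, we have $Q(\Lambda^rv)^{1/2}\lesssim m_r$ for every real $r$. Apply the Basic Estimate to $\Lambda^{s-1/2}v$ and $\Lambda^{s-1}v$, and use \eqref{psido}. This gives
\begin{equation}\label{lower}
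\|\Lambda^sb\|+\|x\Lambda^sa\|+\|\Lambda^{s-1}\T_1a\|\lesssim m_{s-1/2}.
\end{equation}
The one term of $[\E,\Lambda^{2s}]v$ that \eqref{lower} does not control is $Ka$, where $K=[\bar Y,\Lambda^{2s}]\in\Psi^{2s}$. We cancel it on the boundary by taking
\[B=\Lambda^{2s}-2\beta\sin(x/\beta)\,K,\]
with $\beta>0$ to be chosen. Since $\bar Yx=\frac12$,
\[[\bar Y,B]=\big(1-\cos(x/\beta)\big)K-2\beta\sin(x/\beta)\,[\bar Y,K],\]
and $|1-\cos(x/\beta)|\le x/\beta$. The operator $K$ has the same scalar principal symbol on every $E^j$. Hence
\[[\T_1,B]\subset\Psi^{2s-1}\T_1+\beta\sin(x/\beta)\,\Psi^{2s}.\]
The remaining terms of $[\E_\e,B]v$ have the forms $\Psi^{2s}b$ and $\e\Psi^{2s}v$, with bounds on each leaf that are uniform in $\beta\le1$. So \eqref{lower} yields
\[\|\Lambda^{-s}[\E_\e,B]v\|\le C(\beta+\e)m_s+C_\beta m_{s-1/2}.\]
The real part of the left side of \eqref{energy} is at least $(1-C\beta)m_s^2-Cm_sm_{s-1}$. On $\dO$ we have $B=\Lambda^{2s}$. Applying \eqref{green} to $\Lambda^sg$ and $\Lambda^sv$ gives
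\[|\ell(Bv)|\lesssim\|g\|_{2s+1}m_s+F\|v\|\lesssim Fm_s.\]
For small $\beta$ and $\e$, \eqref{energy} now shows that $m_s\lesssim F+m_{s-1/2}$.
\end{proof}

The field $V$ is tangent to $\dO$, but its commutator with $\bar Y$ costs two horizontal derivatives. We replace it by
\[R=V-x[X,V].\]
This field is tangent to the level sets of $x$ and equals $V$ on $\dO$. Both
\[[X,R]=-x[X,[X,V]]\qquad\text{and}\qquad[V,R]=-x[V,[X,V]]\]
are $x$ times a field tangent to the leaves. With $\M=\T_1+x\T_0T+\e\T_0T$, we obtain
\begin{equation}\label{Rcomm}
[\E_\e,R]\in\M,\qquad[\M,R]\subset\M.
\end{equation}

\begin{lemma}\label{R}
$\displaystyle\sum_{j\le k}\|R^j\E_\e v\|\lesssim F+\sum_{j<k}\|\M R^jv\|$.
\end{lemma}

\begin{proof}
Let $r_j=\sum_{i\le j}\|R^i\E_\e v\|$, and let $S$ be the sum on the right. We know that $r_0\lesssim F$. For $1\le j\le k$, take $B=(-1)^jR^{2j}$ in \eqref{energy}. The left side is $\|R^j\E_\e v\|^2+O(r_jr_{j-1})$. By \eqref{Rcomm}, $[\E_\e,B]$ is a sum of terms $R^i\M R^l$ with $i\le j$ and $l<j$. The commutator term is therefore $O(r_jS)$.

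On $\dO$ we have $R^{2j}v=V^jR^jv$. Move $V^j$ onto $g$ and apply \eqref{green}. This gives
\[|\ell(Bv)|\lesssim\|g\|_{j+1}Q(R^jv)^{1/2}+F\|v\|\lesssim F(r_j+S).\]
Hence $r_j\lesssim r_{j-1}+F+S$.
\end{proof}

The reduction to \eqref{weak} was needed for this lemma, since $R^kf$ is not controlled by $F$.

\begin{cor}\label{smooth}
The form $u$ lies in $\C$, and so $Gf$ is smooth on $\overline\Omega$.
\end{cor}

\begin{proof}
On a level set of $x$, choose coordinates in which $R=\partial_y$ and the leaves are given by $y=\text{const}$. The Fourier transform shows that, for every $\beta>0$,
\[\sum_{j<k}\|\M R^jv\|\lesssim\sum_{j<k}\|\Lambda R^jv\|\le\beta\sum_{j\le k}\|R^jv\|+C_\beta\|\Lambda^kv\|.\]
Combine this with Lemma \ref{R}, and with Lemma \ref{lambda} for $2k$ in place of $k$. We find that $\|R^ku^\e\|+\|\Lambda^ku^\e\|$ stays bounded as $\e\to0$, for every $k$.

Since $\|\E_\e u^\e\|$ is bounded, every weak limit point of $u^\e$ lies in the $Q$-closure of $\C$ and solves \eqref{weak}. So $u^\e\to u$ weakly. Thus all derivatives of $u$ along the level sets of $x$ lie in $L^2$. These level sets are non-characteristic for the equation $Pu=h$, and so $u$ is smooth.
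\end{proof}

From now on $\e=0$ and $v=u$. By Corollary \ref{smooth}, the identity \eqref{energy} and both lemmas apply in this case too. We call a non-negative quantity \emph{negligible} if, for every $\beta>0$, it is at most $\beta\|u\|_k+C_\beta F$. Our aim is to show that $\|u\|_k$ itself is negligible.

If $S$ is negligible, then so is $(S\|u\|_k)^{1/2}$. Since $\|u\|\lesssim F$, the compactness in Lemma \ref{charts} shows that $\|u\|_{k-1}$ is negligible.

\begin{lemma}\label{tangential}
The quantities $\|\T_ku\|$ and $\|\T_{k-1}\E u\|$ are negligible.
\end{lemma}

\begin{proof}
For $k=1$ both are $O(F)$, by Lemma \ref{lambda} and the Basic Estimate. Let $k\ge2$. By Lemmas \ref{lambda} and \ref{interp}(a), the quantity
\[S=\|\T_{k-2}Tu\|+\|u\|_{k-1}+F\]
is negligible. Let $A=Z_{i_1}\cdots Z_{i_{k-1}}$, and take $B=(-1)^{k-1}Z_{i_{k-1}}\cdots Z_{i_1}A$. By \eqref{comm} we have $[\E,Z_i]\in\T_0T+\T_1$, and so
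\[[\E,A]\in\T_{k-2}T+\T_{k-1},\qquad[\E,B]\in\T_{k-1}(\T_{k-2}T+\T_{k-1}).\]
The left side of \eqref{energy} is $\|A\E u\|^2+O(\|u\|_{k-1}\|u\|_k)$. After integration by parts along the leaves, the commutator term is $O(S\|u\|_k)$. By \eqref{green}, $\ell(Bu)=O(F\|u\|_k)$. Therefore $\|A\E u\|$ is negligible, and hence so is $Q(Au)^{1/2}$.

One more integration by parts gives $|(TAa,Aa)|\lesssim S\|u\|_k$. The Basic Estimate for $Au$ now shows that $\|\T_1Au\|$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b)]
For $j\ge1$ the form $x^ju$ vanishes on $\partial U$, and
\[P(x^ju)=x^jh+\D_1(x^{j-1}u)+(j-1)\D_0(x^{j-2}u).\]
By Theorem \ref{dirichlet} and induction on $j$,
\begin{equation}\label{weighted}
\|x^ju\|_{k+j}\lesssim\|u\|_k+F.
\end{equation}
Let $(\phi,l)$ be either $(u,k)$ or $(\E u,k-1)$, and apply Lemma \ref{interp}(b). The terms multiplied by $\beta$ there are $O(\|u\|_k+F)$ by \eqref{weighted}. The remaining term is negligible by Lemma \ref{tangential}. Hence
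\begin{equation}\label{mixed}
\|x^j\T_{l-i+j}V^i\phi\|\ \text{ is negligible for }0\le i<l,\ \ 0\le j\le l-i.
\end{equation}
We have $R-V\in x\T_2$ and $\M\subset\T_1+x\T_2$. So $R^l-V^l$, and $\M R^i$ for $i<l$, are sums of the operators in \eqref{mixed}. By Lemma \ref{R}, $\|R^j\E u\|$ is negligible for every $j\le k$. As $u$ is a component of $\E u$, it follows that $\|R^l\phi\|$ is negligible in both cases, and then so is $\|V^l\phi\|$. Setting $\W_l=\sum_{i\le l}\T_{l-i}V^i$, we conclude that $\|\W_ku\|$ and $\|\W_{k-1}\E u\|$ are negligible.

It remains to treat $X$. From the definition of $\E$ we have $Xu=\T_0\E u+\W_1u$. So $\|\W_{k-1}Xu\|$ is negligible. The coefficient of $X^2$ in $P$ is invertible, and $[X,\W_1]\subset\W_2$ by \eqref{comm}. Induction on the number of factors $X$ gives
\[\D_k\subset\W_k+\W_{k-1}X+\D_{k-2}P,\]
where the last term is absent if $k=1$. Since $Pu=h$, the norm $\|u\|_k$ is negligible. Taking $\beta=\frac12$ gives $\|u\|_k\lesssim F$.
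\end{proof}

\section{Failure of $L^p$ Estimates in the Critical Degree}

We keep $q=n-1$. We shall find the action of $G$ on certain concentrated forms by comparing them with closed forms and with coexact forms.

\begin{lemma}\label{compare}
Let $u\in\Dom\dbs$ and $u_+\in\Dom\db$ be $(0,q)$-forms, and let $v\in\Dom\dbs$ be a $(0,q+1)$-form. Then
\[\|u-Gu\|\le\|u-u_+\|+\|\db u_+\|+\|\dbs u\|,\qquad\|Gu\|\le\|u-\dbs v\|+\|v\|.\]
\end{lemma}

\begin{proof}
The operators $G$, $\db G$, $\dbs G$ and $\dbs\db G$ have norm at most $1$. For any $\phi\in L^2$,
\begin{align*}
(u-Gu,\phi)&=(u-u_+,\dbs\db G\phi)+(\db u_+,\db G\phi)+(\dbs u,\dbs G\phi),\\
(Gu,\phi)&=(u-\dbs v,G\phi)+(v,\db G\phi).\qedhere
\end{align*}
\end{proof}

Fix $o\in\dO$, and translate $y$ so that $w(o)=0$. By formal integrability and Borel's lemma, every covector at $o$ that annihilates $T^{0,1}$ is the differential of a function whose $\db$ vanishes to infinite order at $o$. Choose such functions $z_1,\dots,z_{n-1},\zeta$, all vanishing at $o$. We require that, at $o$, the covector $d\zeta$ be a non-zero real multiple of $\theta$, that $Yz_j=0$, and that the $dz_j$ be independent on $T^{1,0}$.

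Then $z$, $x$, $y$ and $t=\operatorname{Re}\zeta$ are coordinates near $o$. The Hermitian part of the Hessian of $\operatorname{Im}\zeta$ in $(z,w)$ is a multiple of the Levi form, so it has no mixed terms in $z$ and $w$. Multiply $\zeta$ by a real constant, change $z$ linearly, and add to $\zeta$ a holomorphic quadratic polynomial in $(z,w)$. Since $|w|^2+\operatorname{Re}w^2=2x^2$, we can arrange that
\[\operatorname{Im}\zeta=|z|^2+2x^2+r_3,\]
where $r_3$ vanishes to third order at $o$ when $t$ is counted with weight two.

The form $\omega_+=\db\bar z_1\wedge\dots\wedge\db\bar z_{n-1}$ is $\db$-closed, and $\omega_+(o)$ spans the line $E^{n-1}_o$. The symbol of $\vartheta'$, applied to this vector, takes every value in $E^{n-2}_o$. So there is a section $\omega$ of $E^{n-1}$ with
\[\omega(o)=\omega_+(o),\qquad\vartheta\omega(o)=0.\]

For large $\lambda$ put $\sL=\log\lambda$ and $\mu=2\sqrt{\lambda\sL}$. We use the scaled variables
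\[\sP=(\sx,\sy,\sz,\st)=(\mu x,\ \mu y,\ \sqrt\lambda\,z,\ \lambda t).\]
For the rest of this section, norms and inner products on $\Omega$ are computed with the measure $\mu^2\lambda^ndm$. This changes neither $G$ nor any operator norm. In the scaled variables the measure tends to a multiple of Lebesgue measure on $\{\sx>0\}$.

Let $\chi_\lambda=\chi_1(\lambda^{-1/8}\sP)$, where $\chi_1\in C_0^\infty$ equals $1$ near the origin. On $\supp\chi_\lambda$ the distance to $o$ is $O(\lambda^{-3/8})$. Hence $\db z_j$ and $\db\zeta$ are $O(\lambda^{-\infty})$ there. On the same set
\[\lambda\operatorname{Im}\zeta=|\sz|^2+\frac{\sx^2}{2\sL}+\lambda r_3,\]
and $\lambda r_3$, with all its derivatives in $\sP$, is $O(\lambda^{-1/8})$.

For $\varphi\in C_0^\infty((0,\infty)^2)$ define
\begin{align*}
\Phi_0[\varphi]&=\int\varphi(\xi,\tau)\,e^{-\mu\xi w-i\lambda\tau\bar\zeta}\,d\xi\,d\tau,\\
\Phi_+[\varphi]&=\int\varphi(\xi,\tau)\,e^{-\mu\xi w-i\lambda\tau\zeta-2\lambda\tau|z|^2}\,d\xi\,d\tau,\\
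\Phi_-[\varphi]&=\int\varphi(\xi,\tau)\,e^{\mu\xi\bar w-i\lambda\tau\bar\zeta}\,d\xi\,d\tau.
\end{align*}
Closed peak forms like $\Phi_+\omega_+$ are familiar from the study of the Poincar\'e lemma for $\db$ \cite{AFN}. In the scaled variables the three exponentials are
\[e^{-i(\xi\sy+\tau\st)}\,e^{\gamma_*-\tau|\sz|^2\pm\tau\lambda r_3},\qquad *\in\{0,+,-\},\]
where
\[\gamma_0=-\xi\sx-\frac{\tau\sx^2}{2\sL},\qquad\gamma_+=-\xi\sx+\frac{\tau\sx^2}{2\sL},\qquad\gamma_-=-\gamma_+.\]
Integration by parts in $(\xi,\tau)$ shows that, on $\overline\Omega\cap\supp\chi_\lambda$ and for every $j$,
\begin{equation}\label{decay}
|\Phi_*[\varphi]|\le C_j(1+|\sP|)^{-j}(1+\sx)^{3j}\max_{\supp\varphi}e^{\gamma_*}.
\end{equation}
The derivatives of $\Phi_0[\varphi]$ in $\sP$ are uniformly rapidly decreasing for the same reason. So $\chi_\lambda\Phi_0[\varphi]$ converges, in the Schwartz space of $\{\sx\ge0\}$, to
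\[\Phi_\infty[\varphi]=\int\varphi(\xi,\tau)\,e^{-i(\xi\sy+\tau\st)-\xi\sx-\tau|\sz|^2}\,d\xi\,d\tau.\]
Our test forms are $u_\lambda[\varphi]=\chi_\lambda\Phi_0[\varphi]\,\omega$. By Plancherel's theorem there is $c_0>0$ with
\begin{equation}\label{plancherel}
\lim_{\lambda\to\infty}\big(u_\lambda[\varphi],u_\lambda[\psi]\big)=c_0\int\varphi\bar\psi\,\xi^{-1}\tau^{1-n}\,d\xi\,d\tau.
\end{equation}

\begin{prop}\label{parabola}
For all $\varphi,\psi\in C_0^\infty((0,\infty)^2)$,
\[\lim_{\lambda\to\infty}\big(Gu_\lambda[\varphi],u_\lambda[\psi]\big)=c_0\int_{\xi^2>\tau}\varphi\bar\psi\,\xi^{-1}\tau^{1-n}\,d\xi\,d\tau.\]
\end{prop}

\begin{proof}
Write $u=u_\lambda[\varphi]$. Since $\|G\|\le1$, \eqref{plancherel} allows us to discard a part of $\varphi$ with small $L^2$ norm. By a partition of unity we may therefore assume that $\varphi$ is supported in a small neighbourhood of a point $(\xi_0,\tau_0)$ with $\xi_0^2\ne\tau_0$.

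\emph{Case 1: $\xi_0^2>\tau_0$.} We show that $\|u-Gu\|\to0$.

The form $u$ has no transverse component, so $u\in\Dom\dbs$. The $(1,0)$ fields of the leaves annihilate $w$, and they annihilate $\bar\zeta$ up to $O(\lambda^{-\infty})$. By \eqref{decay}, terms in which $\chi_\lambda$ is differentiated are also $O(\lambda^{-\infty})$. Thus
\[\vartheta u=\chi_\lambda\Phi_0[\varphi]\,\vartheta\omega+O(\lambda^{-\infty}).\]
As $\vartheta\omega(o)=0$, this gives $\|\dbs u\|\to0$.

Put $s_0=\xi_0/\tau_0$ and $c=\min_{\supp\varphi}(\xi-\tau s_0/2)$. Then $\gamma_+\le-c\sx$ for $0\le\sx\le s_0\sL$. If the neighbourhood is small, $cs_0$ is close to $\xi_0^2/2\tau_0>\frac12$. We can then choose $s_1<s_0$ with $cs_1>\frac12$. Let $\chi_2$ be smooth, equal to $1$ on $[0,s_1]$ and to $0$ on $[s_0,\infty)$. Set
\[u_+=\chi_\lambda\,\chi_2(\sx/\sL)\,\Phi_+[\varphi]\,\omega_+.\]
By \eqref{decay} the coefficient of $\omega_+$ is uniformly rapidly decreasing, and it converges pointwise to $\Phi_\infty[\varphi]$. Hence $\|u-u_+\|\to0$.

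The function $\Phi_+$ depends holomorphically on $w$ and $\zeta$, and $\db\bar z_j\wedge\omega_+=0$. Up to $O(\lambda^{-\infty})$, the only term in $\db u_+$ is thus the one in which $\chi_2$ is differentiated. It is supported where $s_1\sL\le\sx\le s_0\sL$. By \eqref{decay},
\[\|\db u_+\|\lesssim\mu\,\sL^C\lambda^{-cs_1}\longrightarrow0.\]
Now apply Lemma \ref{compare}.

\emph{Case 2: $\xi_0^2<\tau_0$.} We show that $\|Gu\|\to0$.

We may assume that $\alpha=\max_{\supp\varphi}\xi^2/2\tau$ is less than $\frac12$. Set
\[h=\mu^{-1}\big(\Phi_0[\varphi/\xi]-\Phi_-[\varphi/\xi]\big),\qquad v=\chi_\lambda\,h\,\kappa^{-1}\eta\wedge\omega.\]
On $\dO$ we have $\bar w=-w$. So $v$ vanishes there, and $v\in\Dom\dbs$. We have $\gamma_-\le\alpha\sL$ for all $\sx$, and $\gamma_-\le-\sx$ once $\sx\ge C\sL$. By \eqref{decay},
\[|h|\le C_j\,\sL^{3j}\lambda^{\alpha-1/2}(1+|\sP|)^{-j}.\]
Hence $\|v\|\to0$. For the same reason, the terms of $\vartheta v$ in which $h$ is not differentiated tend to zero in norm.

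In the remaining terms $h$ is differentiated by $(1,0)$ fields. It is a holomorphic function of the three quantities $w$, $\bar w$ and $\bar\zeta$. Up to $O(\lambda^{-\infty})$, it is therefore annihilated by the $(1,0)$ fields of the leaves, and $Yh=-\Phi_0[\varphi]$. By \eqref{split}, $\|\dbs v-u\|\to0$. Lemma \ref{compare} completes the proof.
\end{proof}

We shall use Fefferman's theorem in the form in which it is proved in \cite{Fe}. For $p>2$, there is no constant $C$ such that
\begin{equation}\label{meyer}
\Big\|\Big(\sum|H_jf_j|^2\Big)^{1/2}\Big\|_{L^p(\mathbb R^2)}\le C\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_{L^p(\mathbb R^2)}
\end{equation}
holds for all finite families of Fourier projections $H_j$ onto half-planes.

\begin{proof}[Proof of Theorem \ref{A}(c)]
Suppose that \eqref{exact} holds for some $k$ and $p$. The field $V$ is tangent to $\dO$, so integration by parts gives
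\begin{equation}\label{test}
\big|\big(Gu_\lambda[\varphi],\mu^{-k}(V^*)^ku_\lambda[\psi]\big)\big|\lesssim\mu^{-k}\|u_\lambda[\varphi]\|_{k,p}\,\|u_\lambda[\psi]\|_{0,p'}.
\end{equation}
Let $Z$ be a horizontal field. Then $Zt(o)=0$. In the scaled variables, $\mu^{-1}Z$ therefore differs from $Zx(o)\partial_\sx+Zy(o)\partial_\sy$ by a field whose coefficients, with all their derivatives, are $O(\sL^{-1/2}(1+|\sP|))$. In particular,
\[\big\|\mu^{-k}(V^*)^ku_\lambda[\psi]-u_\lambda[(i\xi)^k\psi]\big\|\longrightarrow0.\]
Let $\lambda\to\infty$ in \eqref{test}. Proposition \ref{parabola} gives
\[\Big|\int_{\xi^2>\tau}\varphi\bar\psi\,\xi^{k-1}\tau^{1-n}\,d\xi\,d\tau\Big|\lesssim\|\Phi_\infty[\xi^k\varphi]\|_{L^p}\,\|\Phi_\infty[\psi]\|_{L^{p'}}.\]
For any $\varphi_0\in C_0^\infty((0,\infty)^2)$, the Fourier transform of $\varphi_0\,e^{-\xi\sx-\tau|\sz|^2}$ in $(\xi,\tau)$ has $L^1$ norm $O(e^{-c(\sx+|\sz|^2)})$ for some $c>0$. If $\varphi$ and $\psi$ are supported in a fixed compact set, Young's inequality thus bounds the right side by $C\|\hat\varphi\|_{L^p}\|\hat\psi\|_{L^{p'}}$. Functions in $C_0^\infty$ are Fourier multipliers on every $L^p$, so we may remove the factor $\xi^{k-1}\tau^{1-n}$. It follows that
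\[\mathfrak m=\varphi_0\,\mathbf 1_{\{\xi^2>\tau\}}\]
is a Fourier multiplier on $L^p(\mathbb R^2)$ for every such $\varphi_0$. By duality we may assume $p\ge2$.

We finish with Meyer's argument, as in \cite{Fe}. Take $\varphi_0=1$ near an arc of the parabola, and choose points $\Xi_j$ on that arc. By the Marcinkiewicz-Zygmund theorem, modulation and dilation, the multipliers $\mathfrak m(\Xi_j+\e\,\cdot)$ satisfy \eqref{meyer} with a constant independent of $\e$ and of the points. Letting $\e\to0$ gives \eqref{meyer} for all half-planes whose normals lie in a fixed open arc. Finitely many rotations of that arc cover the circle, so \eqref{meyer} holds for all half-planes. Therefore $p=2$.
\end{proof}

\begin{rem}\label{nogain}
The gain along the leaves in Theorem \ref{A}(a) does not survive in the critical degree, even for $p=2$. Suppose that $\|\T_1Gf\|_{L^2(U)}\lesssim\|f\|$, and take $f=u_\lambda[\varphi]$ as in Case 1, with $\varphi\neq0$. The support of $f$ meets each leaf in a set whose $dm_w$-measure tends to zero uniformly. By the Sobolev inequality \eqref{sob} on the leaves, the norm of $Gf$ on $\supp f$ would tend to zero. This contradicts $\|f-Gf\|\to0$ and \eqref{plancherel}.
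\end{rem}

\appendix
\section{Density and Interpolation Results}

\begin{lemma}\label{charts}
Let $\Sigma$ be $\overline\Omega$ or $U$, or a leaf with $n$ replaced by $n-1$.
\begin{enumerate}
\item[(a)] Near each point there are coordinates in which the contact bundle is spanned by the left-invariant Heisenberg fields
\[X_j=\partial_{x_j},\qquad X_{n+j}=\partial_{y_j}+x_j\partial_t,\qquad 1\le j\le n.\]
Near a boundary point we can also arrange that $\Sigma=\{x_n\ge0\}$.
\item[(b)] For $k\ge-1$ and $1<p<\infty$, the space $C^\infty(\Sigma)$ is dense in $\FS^{k,p}$, and the inclusion $\FS^{k+1,p}\subset\FS^{k,p}$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
In the interior (a) is Darboux's theorem. At a boundary point, the characteristic field of $e^h\theta$ is tangent to $\partial\Sigma$ exactly when $h$ has a prescribed derivative along the horizontal Hamiltonian field of a defining function. That field is tangent to $\partial\Sigma$, and it is non-zero because the boundary is non-characteristic. So a suitable $h$ exists locally. The boundary is then the preimage of a hypersurface in the symplectic manifold of local characteristic orbits. Choose Darboux coordinates on that manifold in which $x_n$ defines the hypersurface.

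For (b) we work in a chart, with $k\ge0$. Let $\phi_\e$ be a Heisenberg approximate identity supported in $\{x_n>0\}$. The coordinate $x_n$ is additive under the group law. So the averages
\[\int\phi_\e(h)\,u(hz)\,dh\qquad\text{and}\qquad\int\phi_\e(h)\,u(zh)\,dh\]
are both smooth on the closed half-space. The first commutes with the $X_j$, which gives density. Each $h\in\supp\phi_\e$ is joined to the origin, within the half-space, by a horizontal path of length $O(\e)$. The second average therefore differs from $u$ by $O(\e\|u\|_{1,p})$ in $L^p$. This gives compactness for $k=0$, and hence for all $k\ge0$. The case $k=-1$ follows by duality.
\end{proof}

\begin{lemma}\label{interp}
For smooth sections $\phi$ over $U$ and every $\beta>0$, the following hold.
\begin{enumerate}
\item[(a)] If $k\ge2$, then $\|\T_{k-2}T\phi\|\le\beta\|\T_k\phi\|+C_\beta\|\Lambda^{k/2}\phi\|$.
\item[(b)] If $0\le i<l$ and $0\le j\le l-i$, then
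\[\|x^j\T_{l-i+j}V^i\phi\|\le\beta\Big(\sum_{s\le l}\|V^s\phi\|+\|x^{l+1}\T_{2l+1}\phi\|\Big)+C_\beta\|\T_l\phi\|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), localise on a leaf to Darboux coordinates with $T=\partial_t$. These can be chosen to depend smoothly on $w$. Take the Fourier transform in $t$, and put $e_s^2=\sum_{|I|=s}\|X^I\hat\phi(\tau)\|^2$. Integration by parts gives $e_s^2\lesssim e_{s-1}e_{s+1}$, and hence $e_s\lesssim e_0^{1-s/k}e_k^{s/k}$. For $s\le k-2$, Young's inequality yields
\[(1+|\tau|)\,e_s\le\beta e_k+C_\beta(1+|\tau|)^{k/2}e_0.\]
Square this and integrate in $\tau$ and $w$.

For (b), fix $x$ and use a partition of unity in $y$. The flow of $V$ and parallel transport identify $\phi$ with a compactly supported function of $y$, with values in sections over a fixed contact manifold $N$. Under this identification $V=\partial_y$. Take the Fourier transform in $y$, and put $e_s=\|\hat\phi(\xi)\|_{\FS^s(N)}$. Again $e_s^2\lesssim e_{s-1}e_{s+1}$. The numbers
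\[\alpha_0=\frac il,\qquad\alpha_1=\frac{l-i}l-\frac j{l+1},\qquad\alpha_2=\frac j{l+1}\]
are non-negative and sum to $1$. They satisfy $\alpha_1>0$ and $l\alpha_1+(2l+1)\alpha_2=l-i+j$. By logarithmic convexity,
\[x^j|\xi|^i\,e_{l-i+j}\lesssim\big(|\xi|^le_0\big)^{\alpha_0}\,e_l^{\alpha_1}\,\big(x^{l+1}e_{2l+1}\big)^{\alpha_2}.\]
Apply Young's inequality, square, and integrate in $\xi$ and $x$.
\end{proof}

\end{document}
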